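\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={17cm,22cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Dd}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Div}{\operatorname{div}}

\title[Linearized mean-field limits beyond the Coulomb singularity]{Linearized mean-field limits around equilibrium\\beyond the Coulomb singularity}
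\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the linearized Vlasov equation for perturbations of the Gibbs measure of $N$ Newtonian particles on the torus. The result covers the repulsive Coulomb potential in every dimension and at every temperature, and more generally the Riesz potentials $|x|^{-s}$ with $s<d-\frac32$. For potentials bounded below, it also covers all forces in $L^{4/3}$ and all integrable forces with integrable divergence. It holds in norm for the full $N$-particle density, down to the temperature of the phase transition. We show that it fails below that temperature. We also show that, in the class of weak solutions considered, it fails for some force in $L^1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\allowdisplaybreaks

\section{Introduction}
The mean-field limit from Newton's equations to the Vlasov equation is known only for mild singularities. It holds for square-integrable forces~\cite{BDJ}, for the two-dimensional Coulomb force~\cite{DJ2}, and, with a vanishing noise, for potentials $|x|^{-s}$ with $s<\frac{d-1}2$~\cite{NN}. Duerinckx and Jabin~\cite{DJ} showed that more can be done after linearizing at the Gibbs measure, and they reached the Coulomb force for $d\le3$. They compare the Gibbs measure with a product measure, which essentially requires a square-integrable potential, and they estimate the force at fixed time, which requires it to be in $L^p$ for some $p>\frac43$. In this work we go past both restrictions and determine the optimal range of temperatures.

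\medskip
We keep the setting of~\cite{DJ}. The phase space is $\Dd:=\T^d\times\R^d$, with $\T^d=\R^d/\mathbb Z^d$ and points $z=(x,v)$. The potential $W$ is even, with
\begin{equation}\label{eq:standing}
\int_{\T^d}W=0,\qquad W_-\in L^\infty(\T^d),\qquad K:=-\nabla W\in L^1(\T^d)^d.
\end{equation}
The Liouville equation for $N$ particles is
\begin{equation}\label{eq:Liouville}
\partial_tF_N+L_NF_N=0,\qquad L_N:=\sum_{i=1}^Nv_i\cdot\nabla_{x_i}+\frac1N\sum_{i\ne j}K(x_i-x_j)\cdot\nabla_{v_i}.
\end{equation}
With $M_\beta(z):=(\frac\beta{2\pi})^{d/2}e^{-\beta|v|^2/2}$, its Gibbs equilibrium at inverse temperature $\beta>0$ is
\[M_{N,\beta}:=\bar Z_{N,\beta}^{-1}\,e^{-\frac\beta N\sum_{i<j}W(x_i-x_j)}M_\beta^{\otimes N},\qquad \bar Z_{N,\beta}:=\int_{(\T^d)^N}e^{-\frac\beta N\sum_{i<j}W(x_i-x_j)}.\]
We write $\E$ and $\|\cdot\|_q$ for the expectation and the $L^q$-norm under $M_{N,\beta}$. For functions on $\Dd$ we set
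\[S(\phi):=\sum_{j=1}^N\phi(z_j),\qquad\langle\phi,\psi\rangle:=\int_\Dd\phi\psi M_\beta,\qquad\bar\phi:=\int_{\R^d}\phi M_\beta\,dv,\qquad\Lambda_W\phi:=\phi+\beta W\ast\bar\phi,\]
and we call $\phi$ centered if $\langle\phi,1\rangle=0$. Let $f_\circ\in L^\infty(\Dd)$ be centered. An \emph{admissible solution} is a global bounded weak solution $F_N$ of~\eqref{eq:Liouville}, symmetric in the particles and weakly continuous in time, such that $G_N:=F_N/M_{N,\beta}$ satisfies
\begin{equation}\label{eq:adm}
G_N(0)=S(f_\circ),\qquad\|G_N(t)\|_q\le\|G_N(0)\|_q\quad\text{for all $t\ge0$ and $1\le q<\infty$}.
\end{equation}
This is the class of solutions of~\cite{DJ}. We denote by $F_{N,m}$ the marginal in the first $m$ particles. Finally, $\log\bar Z_{N,\beta}$ is nonnegative, convex and nondecreasing in $\beta\ge0$, and we define the phase transition point as
\[\beta_c:=\sup\big\{\beta\ge0:\log\bar Z_{N,\beta}=o(N)\big\}.\]

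\begin{theor}\label{th:main}
Let $W$ be even and satisfy~\eqref{eq:standing}. Assume one of the following:
\begin{enumerate}[(a)]
\item $K\in L^{4/3}(\T^d)^d$;
\item $\Div K\in L^1(\T^d)$;
\item $W$ is locally Lipschitz on $\T^d\setminus\{0\}$ and $W-c|x|^{-s}$ is Lipschitz near $0$, for some $c>0$ and $0<s<d-\frac32$.
\end{enumerate}
Then $\beta_c>0$, with $\beta_c=\infty$ if $\widehat W\ge0$, and the following holds for all $\beta\in(0,\beta_c)$. The operator $\Lambda_W$ is invertible on $L^\infty(\Dd)$. Let $f\in C(\R^+;L^2(1/M_\beta))$ be the unique weak solution of
\begin{equation}\label{eq:Vlasov}
\left\{\begin{array}{l}
\partial_tf+v\cdot\nabla_xf+(K\ast f)\cdot\nabla_vM_\beta=0,\\
f|_{t=0}=M_\beta\,\Lambda_W^{-1}f_\circ,
\end{array}\right.
\end{equation}
and set $g:=\Lambda_W(f/M_\beta)$. For any admissible solutions $F_N$ and all $t\ge0$,
\begin{equation}\label{eq:strong}
\lim_{N\uparrow\infty}N^{-1/2}\|G_N(t)-S(g(t))\|_2=0.
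\end{equation}
Moreover, for all $m\ge1$,
\begin{equation}\label{eq:marg}
F_{N,m}\to\sum_{j=1}^mf(t,z_j)\prod_{l\ne j}M_\beta(z_l)
\end{equation}
in the sense of distributions, both at each fixed time and on $\R^+\times\Dd^m$.
\end{theor}

Case~(a) contains~\cite[Theorem~1.1]{DJ}, which assumes $p>\frac43$, $W\in L^{2,\infty}$, and $\beta$ small unless $W$ is logarithmic. For the periodic Riesz kernel $\widehat W(k)=|k|^{s-d}\mathbf 1_{k\ne0}$, the partition function bounds of Delgadino, Gvalani and Rosenzweig~\cite{DGR} and of Wang and Zhao~\cite{WZ}, which extend~\cite{DG}, have since removed the smallness of $\beta$ when $s<\frac d2$. Together with~\cite[Remark~1.2]{DJ}, they give all temperatures in the range
\[s<\min\{\tfrac d2,\tfrac{3d}4-1\}.\]
Case~(c) replaces this by $s<d-\frac32$. The range is unchanged for $d=2$, grows from $\frac54$ to $\frac32$ for $d=3$, and grows from $\frac d2$ to $d-\frac32$ for $d\ge4$. In particular, \emph{the Coulomb case holds in every dimension and at every temperature.}

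The next result shows that the range of temperatures is optimal, up to its endpoint, and that assumptions (a)--(c) cannot simply be dropped.

\begin{theor}\label{th:sharp}$ $
\begin{enumerate}[(i)]
\item Let $W$ be even and satisfy~\eqref{eq:standing}, and let $\beta>\beta_c$. There is $k\ne0$ such that, for $f_\circ=\cos(2\pi k\cdot x)$ and any admissible solutions, $F_{N,1}$ is unbounded in the sense of distributions on $\R^+\times\Dd$.
\item Let $d\ge2$ and $\beta>0$. There are an even continuous $W$ satisfying~\eqref{eq:standing} and $\beta<\beta_c$, with $\|W\|_{L^\infty}+\|K\|_{L^1}$ arbitrarily small, a centered Schwartz function $f_\circ(v)$, and admissible solutions $F_N$, such that $F_{N,1}$ does not converge in the sense of distributions to the solution of~\eqref{eq:Vlasov}.
\end{enumerate}
\end{theor}

\begin{rem}[Initial condition]
In~\cite{DJ} the limiting initial condition is written $f|_{t=0}=f_\circ$. It has to be read as in~\eqref{eq:Vlasov}. Pair correlations at equilibrium are of order $1/N$, so their sum contributes to $F_{N,1}(0)$ at leading order; see Proposition~\ref{prop:static}(ii). This screening is absent when $\bar f_\circ=0$.
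\end{rem}

\begin{rem}[Remaining cases]
For Riesz kernels, two particles are strongly deflected at distance $N^{-1/s}$, and a given particle has such encounters at rate $N^{1-(d-1)/s}$. One therefore expects Theorem~\ref{th:main} for all $s<d-1$. We do not prove it for $d-\frac32\le s<d-1$. We also leave open general forces in $L^p$ with $1<p<\frac43$, and the case $\beta=\beta_c$. The example in Theorem~\ref{th:sharp}(ii) uses the freedom left to weak solutions by a rough force, and it says nothing against the expected Riesz range.
\end{rem}

The proof has two main ingredients. Section~\ref{sec:eq} establishes a Poincar\'e inequality for the Gibbs measure itself, which replaces partition function bounds. Section~\ref{sec:corr} removes close encounters by a corrector built from two-body scattering. Theorems~\ref{th:main} and~\ref{th:sharp}(i) are deduced in Section~\ref{sec:limit}, and Theorem~\ref{th:sharp}(ii) is proved in Appendix~\ref{app}.

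\section{Equilibrium estimates}\label{sec:eq}
In this section, a \emph{potential} is any even function in $L^1(\T^d)$ that has mean zero and is bounded below. Nothing is assumed on its gradient. Constants may depend on $d,W,\beta$, and $N$ is always large enough.

\begin{theor}[Poincar\'e inequality]\label{th:PI}
Let $W$ be a potential and $\beta<\beta_c$. There is $c>0$ such that, for every symmetric function $A$ on $\Dd^N$, every function $A'$ that does not depend on $z_1$, and $(q,q')\in\{(\frac43,2),(2,4)\}$,
\begin{equation}\label{eq:PI}
\|A-\E A\|_q\lesssim N^{1/2}\|A-A'\|_2+e^{-cN}\|A\|_{q'}.
\end{equation}
\end{theor}

We first treat almost positive-definite potentials by the Bochner method~\cite{BCDP}. The use of positive-definiteness of the Mayer function in that method is due to Kondratiev, Kuna and Ohlerich~\cite{KKO}; for the reduction to two-site conditional laws, see also~\cite{SW}. We then pass to general potentials by a Gaussian decomposition in the spirit of Bauerschmidt and Bodineau~\cite{BB}.

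\begin{prop}[Equilibrium fluctuations]\label{prop:static}
Let $W$ be a potential and $\beta<\beta_c$.
\begin{enumerate}[(i)]
\item For centered $\phi$, we have $\|S(\phi)\|_2\lesssim N^{1/2}\|\phi\|_{L^2(M_\beta)}$ and $\|S(\phi)\|_4\lesssim N^{1/2}\|\phi\|_{L^\infty}$.
\item The operator $\Lambda_W$ is invertible on $L^2(M_\beta)$ and on $L^\infty(\Dd)$. For bounded centered $\phi,\psi$,
\[N^{-1}\E[S(\phi)S(\psi)]\to\langle\phi,\Lambda_W^{-1}\psi\rangle.\]
\item If $h(z,\cdot)$ is centered for every $z$, then $\|\sum_{j>1}h(z_1,z_j)\|_2\lesssim N^{1/2}\|h\|_{L^2(M_\beta^{\otimes2})}$.
\item If $W\in L^2(\T^d)$, then $\sup_N\bar Z_{N,\beta}<\infty$.
\end{enumerate}
\end{prop}

\begin{prop}[Transition point]\label{prop:betac}
Let $W$ be a potential.
\begin{enumerate}[(i)]
\item We have $\beta\le\beta_c$ whenever
\begin{equation}\label{eq:small}
\beta e^{\beta\|W_-\|_{L^\infty}+2}\sup_k(\widehat W(k))_-\le\tfrac14.
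\end{equation}
In particular $\beta_c>0$, and $\beta_c=\infty$ if $\widehat W\ge0$.
\item If $\beta>\beta_c$, then $\limsup_NN^{-1}\|S(\cos(2\pi k\cdot x))\|_2>0$ for some $k\ne0$.
\end{enumerate}
\end{prop}

Proposition~\ref{prop:static}(iv) is not used later. With Proposition~\ref{prop:betac}(i), it bounds the partition function at all temperatures for every potential $W\in L^2$ with $\widehat W\ge0$. This answers the question in~\cite[Remark~1.2]{DJ} for $W$ bounded below. The logarithmic and Riesz cases are those of~\cite{DG,DGR,WZ}.

We shall often use the following bound. By Jensen's inequality, the normalizing constant of the law of $(z_1,\ldots,z_k)$ given the other particles is at least $1$. Hence, at any temperature, its density $\rho_k$ with respect to $M_\beta^{\otimes k}$ satisfies
\begin{equation}\label{eq:dom}
\rho_k\le e^{\beta k\|W_-\|_{L^\infty}},\qquad\rho_2\lesssim e^{-\frac\beta NW(x_1-x_2)}.
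\end{equation}

\subsection{Almost positive-definite potentials}
Given a potential $U$ and a function $h$ on $\T^d$ with $|h|\le1$, let $P^{U,h}$ be the probability measure proportional to $\exp(S(h)-\frac\beta N\sum_{i<j}U(x_i-x_j))M_\beta^{\otimes N}$. For a set $I$ of indices, let $\rho^I$ be the probability density on $\T^d$ proportional to $\exp(h-\frac\beta N\sum_{k\notin I}U(\cdot-x_k))$. By Jensen's inequality and dominated convergence,
\begin{equation}\label{eq:rho}
\rho^I\le\kappa:=e^{\beta\|U_-\|_{L^\infty}+2},\qquad m_N:=N(1-e^{-\beta U/N})\to\beta U\quad\text{in $L^1(\T^d)$}.
\end{equation}
In the next two lemmas, $E$, $\Var$ and $\Cov$ refer to $P^{U,h}$, and $E_i$ is the conditional expectation given $(z_j)_{j\ne i}$.

\begin{lem}\label{lem:gap}
If $U$ satisfies~\eqref{eq:small}, then $\Var(A)\le2NE|A-A'|^2$ for $A,A'$ as in Theorem~\ref{th:PI} and $N$ large, uniformly in $h$.
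\end{lem}

\begin{proof}
Condition on $z_3,\ldots,z_N$ and write $\rho=\rho^{\{1,2\}}$. The density of $(z_1,z_2)$ with respect to $M_\beta^{\otimes2}$ is
\[Z^{-1}\rho(x_1)\rho(x_2)\big(1-\tfrac1Nm_N(x_1-x_2)\big).\]
Since $m_N\ast\rho$ is bounded, we have $Z=1+O(1/N)$, and both marginals are $\rho\,(1+O(1/N))$. Let $T$ be the self-adjoint operator $Ta(z_1)=E[a(z_2)|z_1]$ on functions of mean zero for this marginal. If $a$ has norm $1$, then $\int\bar a\rho=O(1/N)$ and $\|\bar a\rho\|_{L^2}^2\le\kappa+O(1/N)$. By~\eqref{eq:small} and~\eqref{eq:rho},
\[(a,Ta)=Z^{-1}\Big(\Big(\int\bar a\rho\Big)^2-\frac1N\sum_k\widehat m_N(k)|\widehat{\bar a\rho}(k)|^2\Big)\in\Big[-\frac CN,\frac1{2N}\Big].\]
In particular $\Id+T$ is invertible. We can thus write $A=\mathrm{const}+a(z_1)+a(z_2)+A^\perp$, with $a$ of mean zero and $A^\perp$ orthogonal to all functions of one variable. With $Q_i:=\Id-E_i$, we have $Q_1A=a(z_1)-Ta(z_2)+A^\perp$, so
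\[(Q_1A,Q_2A)=\|A^\perp\|^2-(a,T(\Id-T^2)a),\qquad\|Q_1A\|^2=\|A^\perp\|^2+(a,(\Id-T^2)a).\]
After removing the conditioning, this gives $E[Q_1A\,Q_2A]\ge-\frac1{2N}E|Q_1A|^2$. The nonnegative operator $H=\sum_iQ_i$ preserves symmetric functions and therefore satisfies $H^2\ge\frac12H$ on them. Its kernel consists of the constants, because the density is positive almost everywhere. By the spectral theorem,
\[\Var(A)\le2E[A\,HA]=2NE|Q_1A|^2\le2NE|A-A'|^2.\qedhere\]
\end{proof}

\subsection{Limiting covariance}
\begin{lem}\label{lem:cov}
Let $U$ be a potential and $\|h_N\|_{L^\infty}\to0$. Assume that, under $P^{U,h_N}$, inequality~\eqref{eq:PI} holds with $q=2$ and the empirical measure of the positions converges weakly in probability to the uniform measure. Then, for bounded centered $\phi,\psi$,
\[N^{-1}\Cov\big(S(\phi),S(\Lambda_U\psi)\big)\to\langle\phi,\psi\rangle.\]
\end{lem}

\begin{proof}
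Approximating $U$ in $L^1$ by trigonometric polynomials, we see that $\frac1N\sum_kU(\cdot-x_k)\to0$ in $L^1(\T^d)$ in probability. Hence $\rho^I\to1$ in the same sense for $|I|\le2$. Write
\[S(\Lambda_U\psi)=\sum_i\big(\psi(z_i)-E_i\psi(z_i)\big)+A,\qquad A:=\sum_i\Big(\int\bar\psi\rho^{\{i\}}+\beta U\ast\bar\psi(x_i)\Big).\]
The covariance of $S(\phi)$ with the first sum is $NE[\phi(z_1)(\psi(z_1)-E_1\psi(z_1))]=N\langle\phi,\psi\rangle+o(N)$. As $\Var(S(\phi))\lesssim N$ by~\eqref{eq:PI}, it remains to show that $\Var(A)=o(N)$.

Let $A':=\sum_{i>1}(\int\bar\psi\rho^{\{1,i\}}+\beta U\ast\bar\psi(x_i))$. Since $\rho^{\{i\}}$ is proportional to $\rho^{\{1,i\}}(1-\frac1Nm_N(\cdot-x_1))$,
\[N\int\bar\psi\,(\rho^{\{i\}}-\rho^{\{1,i\}})=-m_N\ast(\bar\psi\rho^{\{1,i\}})(x_1)+\Big(\int\bar\psi\rho^{\{1,i\}}\Big)m_N\ast\rho^{\{1,i\}}(x_1)+O(\tfrac1N).\]
By~\eqref{eq:rho}, this quantity is bounded, and its difference with $-\beta U\ast\bar\psi(x_1)$ tends to $0$ in probability. Also $\int\bar\psi\rho^{\{1\}}\to0$ in probability. By exchangeability we get $E|A-A'|^2\to0$. As $|A|\lesssim N$, the claim follows from~\eqref{eq:PI}.
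\end{proof}

\subsection{Proof of Theorem~\ref{th:PI}}
Fix $\beta<\beta'<\beta_c$. For any bounded probability density $\rho$, Jensen's inequality gives
\[\log\bar Z_{N,\beta'}\ge-N\int\rho\log\rho-\frac{\beta'(N-1)}2\int\rho\,W\ast\rho.\]
Take $\rho=1+t\cos(2\pi k\cdot x)$, divide by $N$, and let $N\uparrow\infty$ and then $t\to0$. We find $1+\beta'\widehat W(k)\ge0$, hence
\begin{equation}\label{eq:stab}
1+\beta\widehat W\ge1-\beta/\beta'>0.
\end{equation}

\medskip\noindent{\bf Step~1:} Gaussian decomposition.\\
Let $\Pi_n\ge0$ be the Fej\'er kernel on $\T^d$, and set $Q:=\|W\|_{L^1}(\Pi_n-1)$ and $U:=W+Q$. Then $\widehat Q\ge0$, and $U\ge-\|W_-\|_{L^\infty}-\|W\|_{L^1}$ uniformly in $n$. For fixed $k\ne0$ we have $\widehat U(k)\to\widehat W(k)+\|W\|_{L^1}\ge0$ as $n\uparrow\infty$, while $\widehat U(k)\ge\widehat W(k)\to0$ as $|k|\uparrow\infty$. We can therefore fix $n$ such that $U$ satisfies~\eqref{eq:small}.

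Write $\beta Q(x-y)=\mathbf e(x)\cdot\mathbf e(y)$. Here the finitely many components $\mathbf e_a$ are orthogonal multiples of $\cos(2\pi k_a\cdot x)$ or $\sin(2\pi k_a\cdot x)$, with $k_a\ne0$ and $\|\mathbf e_a\|_{L^2}^2=\beta\widehat Q(k_a)$. As
\begin{equation}\label{eq:HS}
\frac\beta N\sum_{i<j}Q(x_i-x_j)=\frac1{2N}|S(\mathbf e)|^2-\frac\beta2Q(0),
\end{equation}
a Gaussian integration gives $M_{N,\beta}=\int P^{U,y\cdot\mathbf e}\,\nu(dy)$. The mixing measure $\nu$ is the law of $N^{-1}S(\mathbf e)$ under $M_{N,\beta}$ plus an independent centered Gaussian vector of covariance $N^{-1}\Id$. It has a density $e^{-N\Psi_N}$ with
\[\nabla^2\Psi_N(y)=\Id-N^{-1}\Cov_y(S(\mathbf e)),\]
where the subscript $y$ refers to $P^{U,y\cdot\mathbf e}$.

\medskip\noindent{\bf Step~2:} Concentration and local convexity of $\nu$.\\
By~\eqref{eq:HS}, the partition function of $U$ at $\beta'$ is at most $C\bar Z_{N,\beta'}=e^{o(N)}$. For $\mathcal B\subset(\T^d)^N$, H\"older's inequality then yields
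\[M_{N,\beta}(\mathcal B)+e^{-CN|y|}P^{U,y\cdot\mathbf e}(\mathcal B)\le e^{o(N)}|\mathcal B|^{1-\beta/\beta'}.\]
Combined with Hoeffding's inequality, this shows that $\nu(|y|>\eta)$ is exponentially small for every $\eta>0$. It also gives the law of large numbers required in Lemma~\ref{lem:cov}, under $M_{N,\beta}$ and under $P^{U,y_N\cdot\mathbf e}$ for any sequence $y_N\to0$. For every such sequence, Lemmas~\ref{lem:gap} and~\ref{lem:cov} imply
\[\nabla^2\Psi_N(y_N)\to\operatorname{diag}\bigg(\frac{1+\beta\widehat W(k_a)}{1+\beta\widehat W(k_a)+\beta\widehat Q(k_a)}\bigg),\]
which is positive by~\eqref{eq:stab}. Hence there are $\eta,c>0$ such that $\nabla^2\Psi_N\ge c\Id$ on $\{|y|\le\eta\}$ for $N$ large. We take $\eta$ so small that $|y\cdot\mathbf e|\le1$ there.

\medskip\noindent{\bf Step~3:} Conclusion.\\
Let $\nu'$ be $\nu$ conditioned on $\{|y|\le\eta\}$, and $P:=\int P^{U,y\cdot\mathbf e}\nu'(dy)$. Then $M_{N,\beta}=(1-p)P+pP'$ for a probability measure $P'$ and an exponentially small $p$. The Brascamp--Lieb inequality~\cite{BL} on this ball states that $\Var_{\nu'}(u)\le(cN)^{-1}\int|\nabla u|^2d\nu'$. We apply it to $u(y)=E_yA$. Since $\Cov_y(S(\mathbf e))\le N\Id$, we have $|\nabla u|^2=|\Cov_y(A,S(\mathbf e))|^2\le N\Var_y(A)$. With Lemma~\ref{lem:gap}, we obtain
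\[\Var_P(A)\lesssim\int\Var_y(A)\,\nu'(dy)\lesssim N\|A-A'\|_2^2.\]
Finally, with $a:=E_PA$, H\"older's inequality gives $pE_{P'}|A-a|^q\lesssim p^{1-q/q'}\|A\|_{q'}^q$. As $\|A-\E A\|_q\le2\|A-a\|_q$, this proves~\eqref{eq:PI}.\qed

\subsection{Proof of Propositions~\ref{prop:static} and~\ref{prop:betac}}
We start with Proposition~\ref{prop:static}. For bounded centered $\phi$, inequality~\eqref{eq:PI} applied to $S(\phi)$ and then to $S(\phi)^2$ gives $\|S(\phi)\|_4\lesssim N^{1/2}\|\phi\|_{L^\infty}$. The variables $S(e^{2\pi ik\cdot x})$ are orthogonal by translation invariance, so $\|S(\bar\phi)\|_2^2\lesssim N\|\bar\phi\|_{L^2}^2$. The velocities are independent of each other and of the positions, so $\|S(\phi-\bar\phi)\|_2^2=N\|\phi-\bar\phi\|_{L^2(M_\beta)}^2$. This proves~(i). Item~(iii) follows from~(i) after integrating $z_1$ by~\eqref{eq:dom}.

By~\eqref{eq:stab}, $\Lambda_W$ is invertible on $L^2(M_\beta)$. On $L^\infty(\Dd)$ it is an injective compact perturbation of the identity, hence also invertible. Lemma~\ref{lem:cov} with $U=W$ and $h_N=0$ now gives~(ii).

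For any $\beta$, Jensen's inequality applied to $\bar Z_{N,\beta}^{-1}=\E\exp(\frac\beta N\sum_{i<j}W(x_i-x_j))$ gives
\begin{equation}\label{eq:logZ}
0\le\log\bar Z_{N,\beta}\le-\tfrac{\beta(N-1)}2\E W(x_1-x_2)=-\tfrac{\beta N}2\E V(x_1),\qquad V:=\frac1N\sum_{j>1}W(\cdot-x_j).
\end{equation}
Since $\int V=0$ and $V$ is bounded below, for $\beta<\beta_c$ we get from~(i)
\[-\E V(x_1)=\E\,\frac{\int V(1-e^{-\beta V})}{\int e^{-\beta V}}\lesssim\E\int V^2\lesssim N^{-1}\|W\|_{L^2}^2,\]
which proves~(iv).

We turn to Proposition~\ref{prop:betac}. Suppose that $\|S(\cos(2\pi k\cdot x))\|_2=o(N)$ for all $k\ne0$. The density of $x_1-x_2$ is bounded by~\eqref{eq:dom}, and its nonzero Fourier modes then tend to $0$. It thus converges weakly-* to $1$, and~\eqref{eq:logZ} gives $\log\bar Z_{N,\beta}=o(N)$. This proves~(ii). It also proves~(i), since under~\eqref{eq:small} the supposition follows from Lemma~\ref{lem:gap}.\qed

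\section{Corrector estimates}\label{sec:corr}
Let $\beta<\beta_c$ and fix $\phi\in C_c^\infty(\Dd)$, on which constants may now depend. For an odd field $J\in L^1(\T^d)^d$, set
\[\psi_J(x):=\int_\Dd J(x'-x)\cdot\nabla_v\phi(z')M_\beta(z')\,dz',\qquad\Rc(J):=\frac1N\sum_{i\ne j}J(x_i-x_j)\cdot\nabla_v\phi(z_i)-S(\psi_J).\]
Then $L_NS(\phi)=S(\Lc\phi)+\Rc(K)$, where $\Lc\phi:=v\cdot\nabla_x\phi+\psi_K$ is the dual linearized Vlasov operator. We measure errors by the seminorm $[A]:=N^{-1/2}\|A-\E A\|_{4/3}$. Theorem~\ref{th:PI} then reads
\begin{equation}\label{eq:PI2}
[A]\lesssim\|A-A'\|_2+e^{-cN}\|A\|_2.
\end{equation}

\begin{prop}\label{prop:corr}
Under the assumptions of Theorem~\ref{th:main}, there are $\Uc_N\in C^1_b(\Dd^N)$ such that
\[[\Uc_N]+\big[L_N(S(\phi)+\Uc_N)-S(\Lc\phi)\big]\to0.\]
\end{prop}

The corrector $\Uc_N$ is needed only for Coulomb and stronger singularities. It accounts for the fact that large forces act during short times. This is a form of the perturbed test function method~\cite{Evans}. Short time windows are combined with invariance of the Gibbs measure for hard spheres in~\cite{BGSS}, and the smoothing effect of transport is used in other ways in~\cite{DJ2,NN}.

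\subsection{Estimates without corrector}
\begin{lem}\label{lem:R}
For odd $J$, the quantity $[\Rc(J)]$ is bounded by a constant times each of
\[N^{-1/2}\|J\|_{L^2},\qquad\|J\|_{L^{4/3}}+N^{1/2}\|J\|_{L^1},\qquad\Big(\frac1N\int|J|^2e^{-\beta W/N}\Big)^{1/2}+\|J\|_{L^1}.\]
\end{lem}

\begin{proof}
First note that $[S(\psi_J)]\lesssim\|J\|_{L^1}$. The kernel $h(z,z')=J(x-x')\cdot\nabla_v\phi(z)-\psi_J(x')$ is centered in each variable, and $\Rc(J)=\frac1N\sum_{i\ne j}h(z_i,z_j)-\frac1NS(\psi_J)$. The first bound thus follows from~\eqref{eq:PI2} and Proposition~\ref{prop:static}(iii). The third follows from~\eqref{eq:PI2}, since~\eqref{eq:dom} gives
\[\E\Big(\frac1N\sum_{j>1}|J(x_1-x_j)|\Big)^2\lesssim\frac1N\int|J|^2e^{-\beta W/N}+\|J\|_{L^1}^2.\]
For the second, let $Y:=|J(x_1-x_2)|$ and $X:=\sum_{i<j}|J(x_i-x_j)|$. By symmetry, H\"older's inequality and~\eqref{eq:dom},
\begin{align*}
\E X^{4/3}\le N^2\E[YX^{1/3}]&\le N^2\E Y^{4/3}+N^2(\E Y)^{2/3}\big(\E[Y(X-Y)]\big)^{1/3}\\
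&\lesssim N^2\|J\|_{L^{4/3}}^{4/3}+(N^2\|J\|_{L^1})^{4/3}.
\end{align*}
It remains to use $[\Rc(J)]\lesssim N^{-3/2}\|X\|_{4/3}+\|J\|_{L^1}$.
\end{proof}

This settles several cases of Proposition~\ref{prop:corr} with $\Uc_N=0$. In case~(a), let $J:=K\mathbf1_{|K|>N^{3/2}}$. By dominated convergence,
\[\|K-J\|_{L^2}^2=o(N),\qquad N^{1/2}\|J\|_{L^1}\le\|J\|_{L^{4/3}}^{4/3}\to0,\]
so the first two bounds give $[\Rc(K)]\to0$. Cutting instead at $|K|=N^{1/4}$, the first and third bounds give the same conclusion whenever
\begin{equation}\label{eq:crit}
\int|K|^2e^{-\beta W/N}=o(N).
\end{equation}
In case~(b), integration by parts for a mollification of $W$ and Fatou's lemma yield
\[\frac\beta N\int|K|^2e^{-\beta W/N}\le\int(\Delta W)e^{-\beta W/N}\to\int\Delta W=0,\]
so~\eqref{eq:crit} holds. In case~(c) with $s<d-2$, it holds by dominated convergence, because $\frac1N|K|^2e^{-\beta W/N}\lesssim|x|^{-s-2}$. Case~(c) with $d=2$ is contained in~(a).

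\subsection{Two-body corrector}
We are left with case~(c) for $d\ge3$ and $d-2\le s<d-\frac32$. In this range $s\ge1$ and $2s+1\ge d$. Write $W=V+W_0$, where $W_0$ is Lipschitz, and $V\ge0$ is even, smooth away from $0$, and equal to $c|x|^{-s}$ near $0$. Define
\[r:=N^{-1/s},\qquad R:=r^{1-\frac1{2(d-1)}},\qquad\delta:=r^{1/2},\qquad\e:=r^{d-\frac32-s}.\]
Then $r\le R\le\delta$, the parameter $\e$ is a negative power of $N$, and
\begin{equation}\label{eq:scales}
Nr^{d-1}=\e\delta,\qquad NR^{d-1}=\e,\qquad R^{d-2s-2}=N\e^{\frac{d-2}{d-1}}.
\end{equation}
We write $\lessapprox$ for inequalities up to a factor $C(\log N)^C$.

Fix a smooth $\omega:\R^+\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $K_1:=-\omega(|x|/R)\nabla V$. Let $T_t$ be the flow of two particles with interaction energy $\frac1NV$, and let $L^V$ be its generator. The center of mass moves freely. The variables $x=x_1-x_2$ and $w=v_1-v_2$ solve $\dot x=w$, $\dot w=-\frac2N\nabla V(x)$, which preserves $dx\,dw$ and
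\[e:=\big(|w|^2+\tfrac4NV(x)\big)^{1/2}.\]
We define
\begin{gather*}
b(z_1,z_2):=\frac1N\,\omega\Big(\frac e{\log N}\Big)K_1(x)\cdot\big(\nabla_v\phi(z_1)-\nabla_v\phi(z_2)\big),\\
u:=\int_0^\delta\Big(1-\frac t\delta\Big)b\circ T_t\,dt,\qquad b^\delta:=\frac1\delta\int_0^\delta b\circ T_t\,dt.
\end{gather*}
These functions are symmetric, smooth and compactly supported, and
\begin{equation}\label{eq:cell}
L^Vu=b^\delta-b.
\end{equation}
They vanish unless $(x,w)$ belongs to
\[\Gamma:=\Big\{(x,w):e\le2\log N,\ \min_{0\le t\le\delta}|x(t)|\le2R\Big\}.\]
For $h$ on $\Dd^2$, let $\|h\|_*^2:=\int\sup|h|^2\,dx\,dw$, where the supremum runs over all $(z_1,z_2)$ with given $(x,w)$.

\begin{lem}\label{lem:2body}
The functions $b,b^\delta,u,\nabla_vu$ are bounded by a power of $N$, and
\[N|\Gamma|\lessapprox\e\delta,\qquad N\|b\|_*^2\lessapprox\e/\delta,\qquad N\|u\|_*^2\lessapprox\e r,\qquad N\|b^\delta\|_*^2+N\|\nabla_vu\|_*^2\lessapprox\e.\]
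\end{lem}

\begin{proof}
Consider a trajectory on $[0,\delta]$ starting in $\Gamma$. Its speed is at most $e\le2\log N$, so it stays in the region where $V=c|x|^{-s}$. It also spends a time at least $R/(2\log N)$ in $\{|x|\le3R\}$. By invariance of $dx\,dw$, this gives $|\Gamma|\lessapprox\delta R^{d-1}$. The bound on $e$ forces $r\lessapprox|x(t)|$, whence $\|b\|_*^2\lessapprox N^{-2}r^{d-2s-2}=r^{d-2}$. By~\eqref{eq:scales}, these are the first two estimates. We prove the others in two steps.

\medskip\noindent{\bf Step~1:} Proof that, on $\Gamma$,
\begin{equation}\label{eq:pointwise}
|u|+\delta|b^\delta|+\frac r\delta|\nabla_vu|\lessapprox I:=\frac1N\int_0^\delta|x(t)|^{-s-1}dt.
\end{equation}
Only the gradient needs an argument. Let $\rho=|x(t_0)|$ be the minimum of $|x|$ on $[0,\delta]$, and $\tau:=\rho/e$. We have $\frac{d^2}{dt^2}|x|^2=2|w|^2+\frac{4s}NV\ge e^2$ and $|\dot x|\le e$. Hence
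\begin{equation}\label{eq:virial}
|x(t)|\simeq\rho+e|t-t_0|.
\end{equation}
As $N^{-1}\rho^{-s}\lesssim e^2$, the function $a(t):=\frac2N|\nabla^2V(x(t))|$ satisfies $a(t)\lesssim\tau^s(\tau+|t-t_0|)^{-s-2}$, so
\[\int_0^\delta(\tau+|t-t_0|)\,a(t)\,dt\lesssim1.\]
The derivative $\xi(t)$ of $x(t)$ with respect to a component of the initial $w$ satisfies $|\ddot\xi|\le a|\xi|$, $\xi(0)=0$ and $|\dot\xi(0)|=1$. For $t\le t_0$, we have $|\xi(t)|\le\delta+\int_0^t(t_0-t')a|\xi|\,dt'$. Gronwall's lemma gives $|\xi|\lesssim\delta$ there, and then $|\dot\xi|\lesssim1+\delta/\tau$. For $t\ge t_0$, the function $y(t):=|\xi(t)|/(\tau+t-t_0)$ therefore satisfies
\[y(t)\le C\delta/\tau+\int_{t_0}^t(\tau+t'-t_0)\,a(t')y(t')\,dt',\]
so $y\lesssim\delta/\tau$. Since $\rho\le2\delta$, we have shown that, on $[0,\delta]$,
\[|\xi(t)|\lesssim\delta|x(t)|/\rho,\qquad|\dot\xi(t)|\lesssim1+\delta/\tau\lessapprox\delta/\rho.\]
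The derivatives of the center of mass and of the conserved cut-off $\omega(e/\log N)$ are bounded. As $|K_1|+|x||\nabla K_1|\lesssim|x|^{-s-1}$, we get $|\nabla_v(b\circ T_t)|\lessapprox\frac\delta{N\rho}|x(t)|^{-s-1}$. Since $r\lessapprox\rho$, this proves~\eqref{eq:pointwise}, and also the polynomial bounds.

\medskip\noindent{\bf Step~2:} Conclusion.\\
By~\eqref{eq:virial}, $\int_0^\delta|x(t)|^{-1}dt\lessapprox1/e$. The Cauchy--Schwarz inequality then gives $I^2\lessapprox N^{-2}\int_0^\delta e^{-1}|x(t)|^{-2s-1}dt$. Using invariance, $e\ge|w|$, and $2s+1\ge d$, we deduce
\[N\int_\Gamma I^2\,dx\,dw\lessapprox\delta N^{-1}r^{d-2s-1}\int_{|w|\le2\log N}\frac{dw}{|w|}\lessapprox\delta Nr^{d-1}=\e r.\]
As $\delta^2=r$, the remaining estimates follow from~\eqref{eq:pointwise}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:corr}}
We switch off the corrector of a pair when a third particle comes close to it. With $u_{ij}=u(z_i,z_j)$, and similar notation for $b$ and $b^\delta$, set
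\[\Uc_N:=\sum_{i<j}\chi_{ij}u_{ij},\qquad\chi_{ij}:=\prod_{k\ne i,j}\Big(1-\omega\big(\tfrac{|x_i-x_k|}R\big)\Big)\Big(1-\omega\big(\tfrac{|x_j-x_k|}R\big)\Big).\]

\medskip\noindent{\bf Step~1:} Decomposition of the error.\\
Let $\tilde K:=K\mathbf1_{|x|\ge R}$ and $E_{ij}:=\frac1N\sum_{k\ne i,j}\tilde K(x_i-x_k)-\frac1N\nabla W_0(x_i-x_j)$. By~\eqref{eq:cell},
\[L_N(S(\phi)+\Uc_N)-S(\Lc\phi)=\Rc(K-K_1)-S(\psi_{K_1})+A_0+A.\]
Here $A_0$ is $\sum_{i<j}b_{ij}$ with $\omega(e/\log N)$ replaced by $1-\omega(e/\log N)$, and
\[A:=\sum_{i<j}\Big(\chi_{ij}b^\delta_{ij}+(1-\chi_{ij})b_{ij}+u_{ij}L_N\chi_{ij}+\chi_{ij}\big(E_{ij}\cdot\nabla_{v_i}+E_{ji}\cdot\nabla_{v_j}\big)u_{ij}\Big).\]
By~\eqref{eq:scales},
\begin{equation}\label{eq:Ktilde}
\|K-K_1\|_{L^2}^2+\|\tilde K\|_{L^2}^2\lesssim R^{d-2s-2}=o(N).
\end{equation}
So $[\Rc(K-K_1)]\to0$ by Lemma~\ref{lem:R}. Also $[S(\psi_{K_1})]\lesssim\|K_1\|_{L^1}\to0$. By~\eqref{eq:dom}, the density of $(x,w)$ is at most $Ce^{-\beta|w|^2/4-\beta V(x)/N}$, which gives $\|A_0\|_2\le N^C\exp(-\frac1C\log^2N)$. It remains to estimate $[A]$ and $[\Uc_N]$.

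\medskip\noindent{\bf Step~2:} Effect of deleting a particle.\\
Let $A^{(l)}$ be given by the formula for $A$ with all terms and factors involving particle $l$ omitted. By~\eqref{eq:PI2} and the polynomial bounds, $[A]\to0$ will follow from $\|A-A^{(1)}\|_2\to0$.

Call $i\ne j$ neighbors if $|x_i-x_j|\le2R$ or $(x_i-x_j,v_i-v_j)\in\Gamma$. Since $N(R^d+|\Gamma|)\le1$, by~\eqref{eq:dom} a given particle has at least $k$ neighbors with probability at most $C^k/k!$. Let $\Omega$ be the event that every particle has speed at most $\log N$ and at most $\log N$ neighbors. The probability of $\Omega^c$ decays faster than any power of $N$. As $|A|+|A^{(1)}|\le N^C(1+\max_i|v_i|)$, we may restrict to $\Omega$.

Let $n_{ij}$ be the number of particles $k\ne i,j$ within distance $2R$ of $x_i$ or $x_j$, and set
\[Y_{ij}:=|b_{ij}^\delta|+n_{ij}\big(|b_{ij}|+R^{-1}|u_{ij}|\big)+\big(|E_{ij}|+|E_{ji}|\big)|\nabla_vu_{ij}|.\]
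Let $\mathcal P_l$ be the set of pairs of neighbors $\{i,j\}$ such that $x_i$ or $x_j$ is within distance $2R$ of $x_l$. For all other pairs, deleting $l$ affects the summand of $A$ only through $E_{ij}$ and $E_{ji}$. Hence, on $\Omega$,
\[|A-A^{(l)}|\lessapprox B_l+B'_l,\qquad B_l:=\sum_{\{i,j\}\in\mathcal P_l}Y_{ij},\qquad B_l':=\frac1N\sum_{i\ne l}|\tilde K(x_i-x_l)|\sum_{j\ne i,l}|\nabla_vu_{ij}|.\]

\medskip\noindent{\bf Step~3:} Conclusion.\\
On $\Omega$, each $\mathcal P_l$ has $\lessapprox1$ elements, and each pair belongs to $\lessapprox1$ of the sets $\mathcal P_l$. Thus $\sum_lB_l^2\lessapprox\sum_{i<j}Y_{ij}^2$. Using symmetry, the bound $n_{12}^2\lessapprox n_{12}$ on $\Omega$, and~\eqref{eq:dom} with at most four particles, we find
\begin{align*}
\E[B_1^2\mathbf1_\Omega]&\lessapprox N\E[Y_{12}^2\mathbf1_\Omega]\\
&\lessapprox N\|b^\delta\|_*^2+NR^d\big(N\|b\|_*^2+R^{-2}N\|u\|_*^2\big)+\big(1+N^{-1}\|\tilde K\|_{L^2}^2\big)N\|\nabla_vu\|_*^2\\
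&\lessapprox\e+\e R\big(\e/\delta+\e r/R^2\big)\lesssim\e.
\end{align*}
The last line uses Lemma~\ref{lem:2body}, \eqref{eq:scales}, \eqref{eq:Ktilde}, and $r\le R\le\delta$. Next, by the Cauchy--Schwarz inequality, on $\Omega$,
\[(B_1')^2\lessapprox N^{-2}\sum_{\substack{i,j,k\ne1\\i\ne j}}|\tilde K(x_k-x_1)|\,|\tilde K(x_i-x_1)|\,|\nabla_vu_{ij}|^2.\]
We apply~\eqref{eq:dom}, separating the terms with $k\notin\{i,j\}$ from the others, in which we first integrate $x_1$. This gives
\[\E[(B_1')^2\mathbf1_\Omega]\lessapprox\big(N\|\tilde K\|_{L^1}^2+\|\tilde K\|_{L^2}^2\big)\|\nabla_vu\|_*^2\lessapprox\e.\]
Therefore $[A]^2\lessapprox\e\to0$. The same argument with $Y_{ij}=|u_{ij}|$ and $B_l'=0$ gives $[\Uc_N]^2\lessapprox\e r$.\qed

\section{Linearized mean field}\label{sec:limit}
By~\eqref{eq:adm}, $|G_N|\le N\|f_\circ\|_{L^\infty}$. After a cut-off in velocity, the weak formulation of~\eqref{eq:Liouville} thus gives, for all $\Psi\in C^1_b(\Dd^N)$,
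\begin{equation}\label{eq:weak}
\E[G_N(t)\Psi]=\E[G_N(0)\Psi]+\int_0^t\E[G_N(t')L_N\Psi]\,dt'.
\end{equation}
In particular $\E G_N(t)=0$. By symmetry, $\int\phi F_{N,1}=N^{-1}\E[G_NS(\phi)]$.

\subsection{Proof of Theorem~\ref{th:main}}
The assertions on $\beta_c$ and $\Lambda_W$ were proved in Section~\ref{sec:eq}.

\medskip\noindent{\bf Step~1:} First marginal.\\
By~\eqref{eq:adm} and Proposition~\ref{prop:static}(i), we have $\|G_N(t)\|_4\lesssim N^{1/2}$, and $F_{N,1}$ is bounded in $L^\infty(\R^+;L^2(1/M_\beta))$. In particular $N^{-1}|\E[G_N(t)A]|\lesssim[A]$ for any $A$. Take $\Psi=S(\phi)+\Uc_N$ in~\eqref{eq:weak}. Proposition~\ref{prop:corr} yields, locally uniformly in $t$,
\[\int\phi F_{N,1}(t)=\int\phi F_{N,1}(0)+\int_0^t\!\int(\Lc\phi)F_{N,1}+o(1).\]
By Proposition~\ref{prop:static}(ii), the first term on the right converges to $\langle\phi,\Lambda_W^{-1}f_\circ\rangle$. Every weak-* limit point of $F_{N,1}$ thus solves~\eqref{eq:Vlasov}. As $K\in L^1$, this equation is a bounded perturbation of free transport in $L^2(1/M_\beta)$, and so it has a unique weak solution $f$. The last display then shows that $F_{N,1}(t)\rightharpoonup f(t)$ in $L^2(1/M_\beta)$ for every $t$.

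\medskip\noindent{\bf Step~2:} Convergence in norm.\\
The function $g$ satisfies $g(0)=f_\circ$ and
\[\partial_tg=-\Lambda_W(v\cdot\nabla_xg)=-v\cdot\nabla_xg+\beta K\ast\overline{vg},\]
where the last convolution includes a scalar product. This last term is a bounded operator on $L^\infty(\Dd)$, so $g(t)$ is bounded. It is also centered. Since $v\cdot\nabla_x$ is skew-adjoint, $\langle g,\Lambda_W^{-1}g\rangle$ is conserved, first for smooth data and then in general by density. By~\eqref{eq:adm},
\[N^{-1}\|G_N(t)-S(g(t))\|_2^2\le N^{-1}\|S(f_\circ)\|_2^2-2\int g(t)F_{N,1}(t)+N^{-1}\|S(g(t))\|_2^2.\]
By Step~1 and Proposition~\ref{prop:static}(ii), the right-hand side tends to $\langle f_\circ,\Lambda_W^{-1}f_\circ\rangle-\langle g(t),\Lambda_W^{-1}g(t)\rangle=0$. This proves~\eqref{eq:strong}.

\medskip\noindent{\bf Step~3:} Higher marginals.\\
Let $k\ge2$, and let $\phi_1,\ldots,\phi_k$ be centered and bounded by $1$. The symmetrization of $\prod_j\phi_j(z_j)$ over all $N$ particles equals $N^{-k}\prod_jS(\phi_j)+O(1/N)$. Its $L^2$-norm is $O(1/N)$ by Proposition~\ref{prop:static}(i). Hence $\int(\phi_1\otimes\cdots\otimes\phi_k)F_{N,k}(t)=O(N^{-1/2})$, uniformly in $t$.

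Now split each factor of a general tensor product into a constant and a centered part. With Step~1, we obtain~\eqref{eq:marg} against tensor products, together with the uniform bound $C_m\prod_j\|\phi_j\|_{L^\infty}$. A Fourier expansion extends this to smooth compactly supported test functions, and dominated convergence allows integration in time.\qed

\subsection{Proof of Theorem~\ref{th:sharp}(i)}
Take $k$ from Proposition~\ref{prop:betac}(ii). By independence of the velocities, $\|L_NS(f_\circ)\|_2=\|S(v\cdot\nabla_xf_\circ)\|_2\lesssim N^{1/2}$. So~\eqref{eq:weak} gives
\[\int f_\circ F_{N,1}(t)\ge N^{-1}\|S(f_\circ)\|_2^2-CtN^{1/2}.\]
Along a subsequence, this is at least $cN$ for all $t\in[0,1]$. As $|F_{N,1}|\le NM_\beta$, a lower bound $cN/2$ persists after multiplying $f_\circ$ by a fixed, sufficiently wide cut-off in $v$.\qed

\appendix
\section{Failure for an integrable force}\label{app}
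We prove Theorem~\ref{th:sharp}(ii). Let $\mathbf b$ be the Hamiltonian vector field, so that $L_N=\mathbf b\cdot\nabla$, and write $\mu=M_{N,\beta}$. The main step is to express a linear statistic, approximately, as the derivative along $\mathbf b$ of a much smaller function.

\begin{prop}\label{prop:theta}
Let $d\ge2$ and $\beta>0$. There are a nonzero centered Schwartz function $f_\circ(v)$, an even continuous $W$ satisfying~\eqref{eq:standing} with $\|W\|_{L^\infty}+\|K\|_{L^1}$ arbitrarily small, and, along a sequence $N\uparrow\infty$, functions $\theta_N$ on $\Dd^N$ with $|\theta_N|\le\frac12$, such that
\begin{equation}\label{eq:theta}
\Div(\mathbf b\mu\theta_N)=\lambda_N(\Phi+e_N)\mu+\mathsf r_N,\qquad\Phi:=N^{-1/2}S(f_\circ).
\end{equation}
Here $\lambda_N\uparrow\infty$, $\|e_N\|_2\to0$, and $\mathsf r_N$ is a measure of total variation at most $1/N$.
\end{prop}

The construction uses a cascade of scales accumulating on a hyperplane. This idea goes back to Depauw's example of non-uniqueness for transport equations~\cite{Depauw}.

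\subsection{Walls}
Fix a nonzero even $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$, and let $U(y):=\chi(y^1)\cos(2\pi y^2)$. Note that $\widehat\chi(p)=\int\chi(t)\cos(2\pi pt)dt>0$ for $|p|\le\frac14$. The \emph{wall} with position $c$, height $h$, and width $\ell\in1/\mathbb N$ is the potential $hU(\frac{x^1-c}\ell,\frac{x^2}\ell)$ plus its reflection under $x\mapsto-x$. It has mean zero, and its norm in $L^\infty\cap W^{1,1}$ is $O(h)$, uniformly in $\ell$.

Fix $N$, on which constants may depend, and an ordered pair $(i,j)$. Set
\[\xi=x_i^1-x_j^1,\qquad\eta=x_i^2-x_j^2,\qquad w=v_i-v_j,\qquad p=w^2/w^1,\]
where superscripts denote components. We use coordinates $(\xi,\zeta)$ on $\Dd^N$, with $\eta$, $w$ and $v_i+v_j$ among the components of $\zeta$. Let $\Oc$ be a bounded open set of values of $\zeta$ on which
\[w\in\mathcal V:=\{w^1>1,\ |w|<2,\ |p|<\tfrac18\}.\]
Assume that, near $\{c\}\times\overline\Oc$, the forces consist of a fixed smooth field and of the forces that the walls exert between $i$ and $j$. We may then use $\xi$ as time. A \emph{solution} is a function that is constant along trajectories; it is determined by its trace on a hyperplane $\{\xi=\mathrm{const}\}$. A \emph{profile} is a function $A(\zeta,\varphi)$ in $C_c^\infty(\Oc\times\T)$, and we write $A^\ell(\zeta):=A(\zeta,\eta/\ell)$.

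Inside a wall of small height, use the variables $y=(\frac{\xi-c}\ell,\frac\eta\ell)$ and the time $t/\ell$. Up to $O(\ell)$, the equations of motion are the characteristic equations of
\begin{equation}\label{eq:wall}
(w^1,w^2)\cdot\nabla_yA=\tfrac{2h}N\nabla U(y)\cdot\nabla_{(w^1,w^2)}A.
\end{equation}
Consequently, a solution with trace $A_-^\ell$ at $\xi=c-\ell$ has trace $A_+^\ell+O(\ell)$ at $\xi=c+\ell$, in the uniform norm. Here $A_+$ is obtained from $A_-$ by solving~\eqref{eq:wall} from $y^1=-1$ to $y^1=1$, with $\varphi=y^2$. Along a characteristic only $y$ and $w$ change. If it exits with phase $\varphi$ and velocity $w$, integration of the force along the straight line shows that the slope $p$ has increased by
\begin{equation}\label{eq:kick}
h\,\kappa(w)\sin2\pi(\varphi-p)+O(h^2),\qquad\kappa(w):=\frac{4\pi(1+p^2)\widehat\chi(p)}{N(w^1)^2}\gtrsim1.
\end{equation}
The error term is $O(h^2)$ in every $C^k$-norm.

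\begin{lem}\label{lem:absorb}
Let $A_0$ be a profile with $\int A_0\,d\varphi=0$. For all small enough $\gamma>0$, and then all small enough $\ell_0$, there are disjoint walls with positions $c_m=c+(1-2^{-m})\gamma$, heights $h_m=2^{-m}\gamma$, and widths $\ell_m$, $m\ge1$, with the following property. For the solution with trace $A_0^{\ell_0}$ at $\xi=c+\ell_0$, every weak-* limit point of the traces at $\xi=c_m+\ell_m$ is bounded by $4\gamma$. The symmetric statement holds to the left of $c$.
\end{lem}

\begin{proof}
We impose $\ell_m\le2^{-m-3}\gamma$. Between $c_m$ and $c_{m+1}$ the variable $\zeta$ moves by $O(2^{-m}\gamma)$, so all supports below stay in a compact subset of $\Oc$.

Suppose that a profile $A_m$ of mean zero in $\varphi$ has been constructed. Let $T$ be the backward flow map of the smooth field from $\xi=c_{m+1}$ to $\xi=c_m+\ell_m$, and let $\Delta\simeq2^{-m}\gamma$ be the length of this interval. Since $d\eta/d\xi=p$, we have $\eta\circ T=\eta-\Delta p+O(\Delta^2)$ in every $C^k$-norm. Let $\Theta(\zeta,\varphi)$ be obtained by following backward the characteristic of~\eqref{eq:wall} with $h=h_{m+1}$ that exits at $(\zeta,\varphi)$, and then applying $T$. Set
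\[\tilde A:=A_m\big(\Theta,\,\eta\circ\Theta/\ell_m\big).\]
The solution with trace $A_m^{\ell_m}$ at $c_m+\ell_m$ has trace $\tilde A^{\ell_{m+1}}+o(1)$ at $c_{m+1}+\ell_{m+1}$, uniformly as $\ell_{m+1}\to0$ with $\ell_m$ fixed. By~\eqref{eq:kick},
\[\eta\circ\Theta(\zeta,\varphi)=\eta(T\zeta)+\Delta h_{m+1}\big(\kappa(w)\sin2\pi(\varphi-p)+O(\gamma)\big),\]
with an error $O(\gamma)$ in $C^3$. For $\gamma$ small, independently of $m$, this phase has uniformly nondegenerate critical points in $\varphi$. Expand $A_m$ in Fourier series in its last variable; there is no zero mode. Van der Corput's lemma then shows that $\int\tilde A\,d\varphi\to0$ uniformly as $\ell_m\to0$.

We choose $\ell_m$ so small that three quantities are at most $2^{-m}\gamma$: the supremum of this mean, the $H^{-1}$-norm of $A_m^{\ell_m}$, and the error $o(1)$ left by the previous step. We then set $A_{m+1}:=\tilde A-\int\tilde A\,d\varphi$. Transport preserves the uniform norm, so the true trace at $c_m+\ell_m$ differs from $A_m^{\ell_m}$ by at most $4\gamma$. Since $A_m^{\ell_m}\rightharpoonup0$, the claim follows. The argument on the left is the same with $\xi$ reversed.
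\end{proof}

\subsection{Proof of Proposition~\ref{prop:theta}}
Fix a nonzero $a\in C_c^\infty(\mathcal V)$ with $|a|\le\frac14$, and set
\[D:=2\pi\,(w^1\partial_{w^2}-w^2\partial_{w^1})\frac{a(w)\widehat\chi(p)}{w^1},\qquad f_\circ:=\big(D+D(-\,\cdot)\big)\ast_vM_\beta.\]
The function $D$ is nonzero, supported in $\{w^1>0\}$, and orthogonal to radial functions. Hence $f_\circ$ is nonzero and centered.

Let $\alpha_n:=2^{-n}\alpha$ with $\alpha$ small. We construct $W=\sum_{n\ge1}W_n$, where $W_n$ is a sum of walls of total height at most $3\alpha_n$. These walls lie in $\{t_n<|x^1|<2t_n\}$ and accumulate on finitely many hyperplanes, with $t_1=\frac18$ and $2t_{n+1}<t_n$. Whatever the later choices, we then have $\|K\|_{L^1}\lesssim\alpha$ and $\mu\le C_NM_\beta^{\otimes N}$.

\medskip\noindent{\bf Step~1:} Construction of $W_n$.\\
Suppose that $W_1,\ldots,W_{n-1}$ and $t_n$ are given. Choose $N=N_n$ with $\alpha_nN^{1/2}\ge n$ and $t_nN\ge n$. Given a large integer $J$, divide $(t_n,2t_n)$ into $J$ equal intervals, let $\mathcal C$ be the set of their midpoints, and set $h:=\alpha_n/J$. Let $\mathcal S$ be the finite set made of $0$, $\pm\mathcal C$, and the accumulation points of the earlier walls.

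For $c\in\mathcal C$, choose a smooth compactly supported cut-off $0\le\psi\le1$, depending on the components of $\zeta$ other than $w$. We require that, on its support and for $\xi=c$, no pair $\{k,l\}\ne\{i,j\}$ has $x_k^1-x_l^1\in\mathcal S$. The excluded set is closed and null, so $\psi$ can be taken arbitrarily close to $1$ in measure. Let $\Oc$ be the product of $\mathcal V$ and a small neighborhood of the support of $\psi$. Suppose that $W_n$ is supported within distance $\gamma$ of $\{\pm x^1\in\mathcal C\}$, with $\gamma$ and $t_{n+1}$ small enough. Then, on $\{|\xi-c|\le\gamma\}\times\overline\Oc$, the other pairs feel only $W_1+\cdots+W_{n-1}$, at points where it is smooth. The previous subsection therefore applies.

Place at $c$ a wall of height $h$ and width $\ell_0$, and take $A_-:=\psi\,a(w)\sin2\pi(\varphi+p)$. The corresponding solution of~\eqref{eq:wall} is $A=\psi\,(a\sin2\pi(y^2-py^1)+O(h))$, with an error $O(h)$ in $C^1$. Integrating~\eqref{eq:wall} over $y\in[-1,1]\times\T$ gives
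\[w^1\int A_+\,d\varphi=\frac{2h}N\Div_{(w^1,w^2)}\int A\nabla U\,dy=-\frac hN\psi\,(D+O(h)),\]
with a constant independent of $\psi$. Apply Lemma~\ref{lem:absorb} on the left to $A_-$, and on the right to $A_+-\int A_+d\varphi$, with a common $\gamma\le h$ and $\ell_0$ small. Doing this for each $c\in\mathcal C$ defines $W_n$. By relabeling the particles, the same walls serve all ordered pairs.

\medskip\noindent{\bf Step~2:} Construction of $\theta_N$.\\
Let $\theta_{ij}^c$ be the solution in $\{|\xi-c|<\gamma\}$ with trace $A_-^{\ell_0}$ at $c-\ell_0$, extended by $0$. These functions are bounded by $\frac14$, and their supports are disjoint by the choice of $\psi$. The smooth part $\int A_+d\varphi$ of the trace changes by $O(\gamma)$ along the flow. We integrate by parts on slabs containing finitely many walls and pass to the limit, using $\mathbf b\in L^1_{\mathrm{loc}}$, the continuity of $\mu$, and Lemma~\ref{lem:absorb}. This gives
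\[\Div(\mathbf b\mu\theta_{ij}^c)=\frac hN\psi\,(D+O(h))\,\mu\,\delta_{\xi=c+\gamma}+O(\gamma),\]
where the last term is measured in total variation and its constant depends on $J$ and $\psi$.

Let $\varrho:=t_n^{-1}\mathbf1_{(t_n,2t_n)}$. Let $G$ be the primitive of $\varrho-\frac1J\sum_{c}\delta_{c+\gamma}$ that vanishes at $0$, so that $|G|\le1/J$. Define
\[\theta_N:=\sum_{i\ne j}\Big(\sum_{c\in\mathcal C}\theta_{ij}^c+\frac{\alpha_n}NG(\xi)\frac{D(w)}{w^1}\Big).\]
The jumps of $G$ cancel the surface measures above, up to the terms involving $1-\psi$, $O(h)$ and $O(\gamma)$. The forces acting on $D/w^1$ contribute $O(1/J)$ in $L^1(\mu)$. Hence
\[\Div(\mathbf b\mu\theta_N)=\frac{\alpha_n}N\sum_{i\ne j}\varrho(x_i^1-x_j^1)D(v_i-v_j)\,\mu+\mathsf r_N.\]
We take $J$ large, then the cut-offs $\psi$ close to $1$, and then $\gamma$ small. This ensures that $|\theta_N|\le\frac12$ and that $\mathsf r_N$ has total variation at most $1/N$.

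\medskip\noindent{\bf Step~3:} Conclusion.\\
For $\alpha$ small, Proposition~\ref{prop:betac}(i) at $2\beta$ gives $\beta<\beta_c$. Let $k^\circ$ be the kernel $\varrho(x^1-x'^1)D(v-v')$ centered in each variable. Then
\[\frac1N\sum_{i\ne j}\varrho(x_i^1-x_j^1)D(v_i-v_j)=\frac{N-1}NS(f_\circ)+\frac1N\sum_{i\ne j}k^\circ(z_i,z_j).\]
The last sum has expectation zero, by integration in the velocities. By Theorem~\ref{th:PI} and Proposition~\ref{prop:static}(iii) for the final potential $W$, its $L^2$-norm is $O(t_n^{-1/2})=o(N^{1/2})$, with a constant independent of $n$. This proves~\eqref{eq:theta} with $\lambda_N=\alpha_nN^{1/2}$.\qed

\subsection{Proof of Theorem~\ref{th:sharp}(ii)}
Take $W$ and $f_\circ$ from Proposition~\ref{prop:theta}. Since $\bar f_\circ=0$, the solution of~\eqref{eq:Vlasov} is the stationary function $f_\circ M_\beta$. Fix $N$ in the sequence, and let $\mathsf m$ be the measure in~\eqref{eq:theta}. We add a variable $y\in\R/2\pi\mathbb Z$, with normalized Lebesgue measure, which acts like the thermostat variable of~\cite{Hoover}. The probability density $\rho:=(1+\theta_N\cos y)\mu$ has marginal $\mu$, and the flux $(\mathbf b\rho,-\mathsf m\sin y)$ is divergence-free.

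Denote by a superscript $\sigma$ the convolution on $\Dd^N$ with a Gaussian of width $\sigma$. The smooth vector field $((\mathbf b\rho)^\sigma,-\mathsf m^\sigma\sin y)/\rho^\sigma$ is integrable and divergence-free with respect to $\rho^\sigma$. Its flow is therefore defined globally almost everywhere and preserves $\rho^\sigma$, by~\cite[Proposition~8.1.8]{AGS}. Let $(Z_t,Y_t)$ be the resulting stationary process, with expectation $E$. Let $F^\sigma(t)$ be the law of $Z_t$ weighted by $S(f_\circ)(Z_0)$.

By the conditional Jensen inequality, $F^\sigma$ satisfies~\eqref{eq:adm} with $\mu^\sigma$ in place of $\mu$. It solves~\eqref{eq:Liouville} up to the divergence of a field bounded by $CN\int|(\mathbf b\rho)^\sigma-\mathbf b\rho^\sigma|\,dy$, which tends to $0$ in $L^1_{\mathrm{loc}}$. Along a sequence $\sigma\downarrow0$, the densities $F^\sigma(t)$ thus converge weakly-* for every $t$ to a weak solution. By lower semicontinuity and convexity, its symmetrization $F_N$ is admissible. With $c_0:=\langle f_\circ,f_\circ\rangle=\|\Phi\|_2^2$ and $c_N(t):=\int f_\circ F_{N,1}(t)$, we also have
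\[E|\Phi(Z_t)-\Phi(Z_0)|^2\to2(c_0-c_N(t))\qquad\text{as $\sigma\downarrow0$}.\]

The equation for $Y_t$ gives
\[E\big[\Phi(Z_0)(\cos Y_1-\cos Y_0)\big]=\int_0^1E\Big[\Phi(Z_0)\sin^2Y_t\,\frac{\mathsf m^\sigma(Z_t)}{\rho^\sigma(Z_t,Y_t)}\Big]dt.\]
If $\Phi(Z_0)$ is replaced by $\Phi(Z_t)$, the right-hand side becomes $\frac12\int\Phi\,\mathsf m^\sigma$. To bound the error, we split $\mathsf m$ as in~\eqref{eq:theta}. For the first part we use the Cauchy--Schwarz inequality and the bound $\int|(u\mu)^\sigma|^2/\rho^\sigma\le2\|u\|_2^2$, valid for any $u$. For $\mathsf r_N$ we use $|\Phi|\le CN^{1/2}$. Letting $\sigma\downarrow0$, we obtain, with $C$ independent of $N$,
\[2c_0^{1/2}\ge\frac{\lambda_N}2\big(c_0-C\|e_N\|_2\big)-C\lambda_N\int_0^1(c_0-c_N(t))^{1/2}dt-CN^{-1/2}.\]
Since $\lambda_N\uparrow\infty$, the integral $\int_0^1(c_0-c_N(t))\,dt$ stays bounded away from $0$ along the sequence. On the other hand, $F_{N,1}$ is bounded in $L^\infty(\R^+;L^2(1/M_\beta))$ by Proposition~\ref{prop:static}(i). Convergence to $f_\circ M_\beta$ in the sense of distributions would therefore force this integral to tend to $0$, so it cannot hold.\qed

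\end{document}
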